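\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\noindent}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}^1}
\newcommand{\CZ}{{\cal Z}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CK}{{\cal K}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\del}{\partial}

\begin{document}
\begin{center}
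{\huge\bf Separation of variables at the singular points of a Poisson pair}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5truecm}

\begin{abstract}
\noindent
The bi-Hamiltonian method of separation of variables needs a foliation which is
transversal to the symplectic leaves and along which both Poisson brackets can
be projected. Its existence is normally assumed, or checked on examples. Our aim
is to derive it from the Poisson pair, for holomorphic pairs of any corank and
near the singular points of the associated integrable system. We prove that:
\begin{enumerate}
\item[i)] at a diagonalizable point the problem can be solved for one
eigenvalue of the pencil at a time;
\item[ii)] near every non-degenerate singular point the foliation exists, and
the system has holomorphic Darboux--Nijenhuis separation coordinates;
\item[iii)] near a reductive equilibrium the foliation exists if and only if all
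the simple factors of the isotropy algebras are of type $A$, and the system is
then separable;
\item[iv)] the polynomial Lax systems with regular semisimple leading term are
separable near their generic Cartan-valued points for every simple Lie algebra,
although outside type $A$ no such foliation exists globally.
\end{enumerate}
\end{abstract}
\tableofcontents

\section{Introduction: Where does the transversal foliation come from?}
\label{sec:1}
This opening section is informal. We recall the place of the transversal
foliation in the method of Poisson pairs, and we try out the question of its
existence on a familiar pencil. Precise statements begin in
Section~\ref{sec:2}.

\subsection{Two hypotheses}
Magri, Falqui and Pedroni \cite{MFP} integrate the stationary KdV flows in two
moves. First they identify these flows with the Gel'fand--Zakharevich (GZ)
system of a Poisson pair $(P_0,P_1)$. Then they exhibit a vector field,
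transversal to the symplectic leaves of $P_0$, whose invariant functions are
closed under both brackets. Each leaf acquires in this way a Nijenhuis tensor
$N$. The eigenvalues of $N$ and their conjugate momenta, called
Darboux--Nijenhuis coordinates, separate the Hamilton--Jacobi equations.

Falqui and Pedroni \cite{FP,FP2} extended the second move to any corank, with a
foliation in the role of the vector field. Their theorem has two hypotheses:
that the foliation exists, and that $N$ has the largest possible number of
distinct eigenvalues. These have been verified for particular
systems\footnote{See \cite{FMPZ} for the stationary KdV flows, \cite{FMT} for a
Boussinesq reduction, and \cite{Toda} for Toda lattices.}. We shall deduce both
of them from the behaviour of the pair at a single point, and we shall find an
obstruction to the first.

Our concern is with the singular points of the GZ system\footnote{At regular
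points a holomorphic pencil is described by its web \cite{GZ,Za,Tu}. The
singular points of GZ systems are analysed by Bolsinov and Izosimov \cite{BI},
whose language we adopt; their subject is the type of the singularity rather
than separation. For singular points of pairs with an invertible bracket, see
\cite{BKM}.}. Any global foliation has to pass through them. Moreover, a
neighbourhood of an elliptic equilibrium contains whole Liouville tori, so that
coordinates defined there describe complete motions.

\subsection{A Lie--Poisson experiment}
Let $\fg$ be a complex simple Lie algebra, $\ft$ a Cartan subalgebra, and $A$ a
regular element of $\ft$. On $\fg\simeq\fg^*$ we consider the pencil
\[
\{F,G\}_\la=\langle S+\la A,[dF,dG]\rangle\ .
\]
For $\fg=\fsl(r)$ and $A$ diagonal, a suitable foliation is easily found. The
matrices which preserve the line through $(1,\dots,1)$ form a subalgebra
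complementary to $\ft$, and the corresponding linear functions of $S$ have the
required properties. For $\fg=\mathfrak{so}(5)$ there is no solution near $S=0$,
since the differentials of the invariant functions would form a subalgebra of
dimension eight.

Let us now move to a generic $S\in\ft$. The rank of the pencil drops for four
values of $\la$, one for each positive root of $\mathfrak{so}(5)$. For each of
them the centralizer of $S+\la A$ is $\fsl(2)\oplus\CC$, where a complementary
subalgebra does exist. Thus we have four partial solutions, which refer to four
different brackets. We shall see that partial solutions of this kind can always
be welded into one foliation, by solving a Riemann--Hilbert problem in $\la$.

\subsection*{The plan of the paper}
Section~\ref{sec:2} contains the definitions and the main theorem. In
Section~\ref{sec:3} we solve the Riemann--Hilbert problem, and in
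Section~\ref{sec:4} we use it to weld partial solutions. These are supplied in
Section~\ref{sec:5} for non-degenerate points, and in Section~\ref{sec:6} for
reductive points, where the obstruction also appears. In the last section we
return to the Lie--Poisson pairs.

\section{Poisson pairs near a singular point}\label{sec:2}
In this section we collect the linear algebra of a pencil, we specify the
foliations we are looking for, and we state the result. Everything is
holomorphic, and neighbourhoods are shrunk without notice.

Let $M$ be a connected complex manifold of dimension $d=2n+k$, with a Poisson
pencil $P_\la=P_1-\la P_0$ whose maximal rank is $2n>0$. We put $P_\infty=P_0$;
the subscripts $0$ and $1$ refer to the pair and never to values of $\la$. Our
conventions are $\{f,g\}=P(df,dg)$ and $X_f=P\,df=\{\cdot,f\}$. We fix a point
$p$ {\em at which $P_0$ has rank $2n$}. We also fix coordinates centred at $p$,
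so that covectors at $p$ can be regarded as linear functions.

\subsection{Spectrum and isotropy algebras}
The {\em spectrum} of $p$ is the finite set of the $\nu\in\CC$ such that
$P_\nu(p)$ has rank less than $2n$. For $\sigma\in\CC$ outside the spectrum,
$P_\sigma$ has $k$ independent Casimir functions near $p$. We call all these
functions the {\em GZ integrals}.

By the Jordan--Kronecker theorem \cite{Th,GZ} there is a splitting
\begin{equation}\label{eq:JK}
T_p^*M=U\oplus\bigoplus_\nu W_\nu\ ,
\end{equation}
orthogonal for both forms. Here $W_\nu$ collects the Jordan blocks of a point
$\nu$ of the spectrum, and $U$ is the sum of $k$ Kronecker blocks, of dimensions
$2r_s+1$. On the $s$-th block the kernel of $P_\la$ is spanned by a polynomial
$\kappa_s(\la)$ of degree $r_s$ with independent coefficients (by its leading
coefficient if $\la=\infty$). We denote by $K_\la$ the span of the
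$\kappa_s(\la)$. The sum $K$ of all the $K_\la$ is isotropic for both forms, and
it has dimension $n+k$ exactly when the spectrum is empty.

The kernel $\fg_\nu$ of $P_\nu(p)$, with the bracket $[df,dg]=d\{f,g\}_\nu$, is
the {\em isotropy algebra}. Let $\fh_\nu$ be the kernel of the restriction of
$P_0$ to $\fg_\nu$. The point $p$ is {\em diagonalizable} if all the Jordan
blocks have dimension two. This amounts to $\dim\fh_\nu=k$ for all $\nu$,
because the kernel of a larger Jordan block is isotropic for $P_0$. In this case
\[
\fh_\nu=K_\nu\ ,\qquad \fg_\nu=K_\nu\oplus W_\nu\ .
\]

We single out two classes of points. For the first, let $T$ be the span at $p$
of the fields $P_0\,dF$, where $F$ is a GZ integral, and write $\dim T=n-m$. Let
$T^\perp$ be its symplectic orthogonal in the leaf of $P_0$. The linear
combinations of these fields which vanish at $p$ act linearly on $T^\perp/T$.

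\begin{defi}
The point $p$ is {\em non-degenerate} if these operators form a Cartan
subalgebra of $\mathfrak{sp}(2m)$. It is {\em reductive} if, for every $\nu$ in
the spectrum, $\fg_\nu$ is a reductive Lie algebra of rank $k$ and $\fh_\nu$ is
a Cartan subalgebra of it. It is an {\em equilibrium} if $P_1(p)$ vanishes on
the kernel of $P_0(p)$.
\end{defi}

The first notion is the usual one in the theory of integrable systems (see
\cite{BI}). The rank of a reductive algebra includes the dimension of its
centre, so reductive points are diagonalizable.

\subsection{Admissible and separating foliations}
A foliation $\CZ$ of dimension $k$ near $p$ is {\em admissible} if it is
transversal to the symplectic leaves of $P_0$, and the functions constant along
$\CZ$ are closed under both brackets. The pair then projects to the local
quotient $M/\CZ$, which can be identified with any leaf of $P_0$. There $P_0$ is
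invertible, and $N=P_1P_0^{-1}$ is a Nijenhuis tensor. Its characteristic
polynomial is the square of a monic polynomial $\Delta(\la,x)$ of degree $n$,
proportional to the Pfaffian of the projected pencil.

\begin{defi}
An admissible foliation is {\em separating} if, on a dense open subset of a
neighbourhood of $p$, the spectrum is empty and the roots $\la_1,\dots,\la_n$ of
$\Delta$ are distinct and functionally independent.
\end{defi}

The name is justified by two results of \cite{FP} (Proposition 2.5 and Theorem
3.1). Where the $\la_i$ are distinct and independent, they can be completed to
canonical coordinates $(\la_i,\mu_i)$ in which $N$ is diagonal. Furthermore, $n$
independent functions $H_j$ in involution for both brackets satisfy separation
relations
\[
\Phi_i(\la_i,\mu_i,H_1,\dots,H_n)=0\ ,\qquad \det(\del\Phi_i/\del H_j)\neq0\ .
\]
This applies to the GZ integrals on a leaf of $P_0$. Where the spectrum is empty
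their differentials span $K$, so they provide $n$ independent functions on the
leaf. If $\tilde F$ is constant along $\CZ$ and equals the GZ integral $F$ on
the leaf, then $d\tilde F-dF\in K_\infty$ at the points of the leaf. Hence
$d\tilde F\in K$, and the isotropy of $K$ gives the involution for both
projected brackets.

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $p$ be a point of a holomorphic bi-Hamiltonian manifold at which $P_0$
attains the maximal rank of the pencil.
\begin{description}
\item[i)] If $p$ is non-degenerate, there is a separating foliation near $p$.
Its leaves are the level sets of functions $\la_i,\mu_i$, holomorphic on a full
neighbourhood of $p$, such that
\begin{equation}\label{eq:DN}
\{\mu_i,\la_j\}_\la=(\la_i-\la)\,\delta_{ij}\ ,\qquad
\{\la_i,\la_j\}_\la=\{\mu_i,\mu_j\}_\la=0\ .
\end{equation}
\item[ii)] If $p$ is reductive and all the simple factors of the $\fg_\nu$ are
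of type $A$, there is a separating foliation near $p$.
\item[iii)] If $p$ is a reductive equilibrium and some $\fg_\nu$ has a simple
factor not of type $A$, there is no admissible foliation near $p$.
\end{description}
\end{theorem}

In the first two cases, therefore, the GZ system is separable in
Darboux--Nijenhuis coordinates. No Lax matrix is used, and the Casimir functions
need not be polynomial in $\la$. The last two statements together are a
necessary and sufficient condition at reductive equilibria. Points with empty
spectrum are included in i) as the case $m=0$, but the content of the theorem
lies in the singular ones.

\section{The factorization technique}\label{sec:3}
This section provides the analytic tools, and has three parts. The first two
present classical constructions in a form which keeps track of the parameter.
The third solves the Riemann--Hilbert problem. Near $\la=\infty$ we use, when
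needed, the tensor $(\la-\nu)^{-1}P_\la$ with $\nu$ fixed, which is holomorphic
there.

\subsection{Darboux coordinates with a parameter}
\begin{lemma}\label{lem:darboux}
Let $\Lambda\subset\PP$ be open, and let $(\xi_i,\eta_i,\kappa_s)$, with
$i\le n$ and $s\le k$, be a basis of $T^*_pM$ depending holomorphically on
$\la\in\Lambda$. Suppose that $P_\la(\xi_i,\eta_j)=\delta_{ij}$ and that the
other pairings vanish. Then there are Darboux coordinates $(u_i,v_i,c_s)$ for
$P_\la$, centred at $p$ and holomorphic near $\Lambda\times\{p\}$, whose
differentials at $p$ are the given basis.
\end{lemma}
\begin{pf}
Take $u_1=\xi_1$, and define $v_1$ by $\{u_1,v_1\}_\la=1$ and by $v_1=0$ on the
hyperplane $\eta_1=0$. Extend the remaining linear functions of the basis from
the subspace $\xi_1=\eta_1=0$ as invariants of the commuting fields
$X_{u_1},X_{v_1}$. All the differentials at $p$ are the prescribed ones. The
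invariants are closed under the bracket, so the procedure can be repeated on
them. After $n$ steps the remaining functions are Casimirs, since the rank is at
most $2n$. No choice has been made, and the result is holomorphic in $\la$.
\end{pf}

\subsection{A symplectic realization}
Let $P$ be a Poisson tensor near $0\in\CC^d$. For a small constant covector
$\al$, let $x(\tau)$ solve $\dot x=P(x)\al$ with $x(0)=x$. On the space of the
pairs $(x,\al)$ we define\footnote{This realization and the property stated in
the lemma go back to Weinstein \cite{We} and Karasev \cite{Ka}. We give the
short proof in order to fix the signs.}
\begin{equation}\label{eq:omega}
\pi_0=x(0)\ ,\qquad \pi_1=x(1)\ ,\qquad
\Omega=\int_0^1\sum_i d\al_i\wedge dx^i(\tau)\,d\tau\ .
\end{equation}
The form $\Omega$ is closed. It is non-degenerate at $\al=0$, and hence for
small $\al$.

\begin{lemma}\label{lem:real}
If $\iota_v\Omega=\pi_1^*\be_1-\pi_0^*\be_0$, then $d\pi_0(v)=P\be_0$ and
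$d\pi_1(v)=P\be_1$.
\end{lemma}
\begin{pf}
We sum over repeated indices. For small $\al$ there is a unique constant
covector $\delta\al$ for which the linear equation
\[
\dot\be_l+\del_lP^{jm}\be_j\al_m=\delta\al_l
\]
has a solution along $x(\tau)$ with $\be(0)=\be_0$ and $\be(1)=\be_1$. By the
Jacobi identity, $\delta x=P\be$ satisfies the variational equation
$\delta\dot x^i=\del_lP^{im}\,\delta x^l\al_m+P^{im}\delta\al_m$. Thus
$(\delta x,\delta\al)$ is a tangent vector $v'$ with the stated projections. For
any other tangent vector $w=(\delta'x,\delta'\al)$ we find
\[
\Omega(v',w)=\int_0^1(\delta\al\cdot\delta'x+\be\cdot P\,\delta'\al)\,d\tau
=\int_0^1\frac{d}{d\tau}(\be\cdot\delta'x)\,d\tau\ .
\]
Hence $\iota_{v'}\Omega=\iota_v\Omega$, and $v'=v$.
\end{pf}

We need two consequences.
\begin{description}
\item[a)] {\em Let $g$ be the time-one map of a time-dependent Hamiltonian $h$.
Then there is a map $\hat g$ which preserves $\Omega$ and $\pi_0$, and satisfies
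$\pi_1\circ\hat g=g\circ\pi_1$.} It is the time-one map of the field $v$ defined
by $\iota_v\Omega=d(h\circ\pi_1)$.
\item[b)] {\em If the graph of $x\mapsto\al(x)$ is Lagrangian, then
$g(x)=\pi_1(x,\al(x))$ is a Poisson map.} Indeed, for $\be_0=g^*\be_1$ the form
$\iota_v\Omega$ vanishes on the graph. So $v$ is tangent to the graph, and
$dg(P\,g^*\be_1)=P\be_1$.
\end{description}

\subsection{The Riemann--Hilbert problem}
Let $D_+\subset\CC$ be a finite non-empty union of open discs with disjoint
closures. Let $\Gamma$ be its boundary and $D_-\subset\PP$ its
exterior\footnote{Encoding a geometric structure in a nonlinear Riemann--Hilbert
problem on $\PP$ is Penrose's twistor idea \cite{Pe}. It was applied to the webs
of Poisson pairs in \cite{GZ,Za2}.}.

\begin{prop}\label{prop:RH}
For $\la$ near $\Gamma$, let $g(\la)$ be the time-one map, with respect to
$P_\la$, of a time-dependent Hamiltonian which is holomorphic in $\la$ and is
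$O(|x|^3)$ at $p$. Then there are local automorphisms $g_\pm(\la)$ of $P_\la$,
holomorphic in $\la\in D_\pm$ and continuous up to $\Gamma$, which fix $p$, are
tangent to the identity there, and satisfy $g\circ g_+=g_-$ on $\Gamma$.
\end{prop}
\begin{pf}
We form the realization \eqref{eq:omega} of each $P_\la$, and we lift $g$ by a).
The Hamiltonian of the lift also vanishes to third order at the origin, so that
\[
\hat g(x,\al)=(x,\al+Q(\la,x,\al))\ ,\qquad Q=O(|x|^2+|\al|^2)\ .
\]
Let $\CH$ be the Banach space of the maps $\Gamma\to\CC^d$ of H\"older class
$1/2$. The Cauchy integral splits it as $\CH_+\oplus\CH_-$, with bounded
projections $\Pi_\pm$. The elements of $\CH_\pm$ extend holomorphically to
$D_\pm$, and those of $\CH_-$ vanish at infinity. Since H\"older functions form
a Banach algebra, substitution into $Q$ is a holomorphic map near the origin of
$\CC^d\times\CH$. By the implicit function theorem, the equation
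\[
\al_++\Pi_+Q(\cdot,x,\al_+)=0
\]
has a solution $\al_+(x)\in\CH_+$, holomorphic in $x$. We set
$\al_-=\Pi_-Q(\cdot,x,\al_+)$. Then $\al_\pm=O(|x|^2)$, and on $\Gamma$ we have
$\hat g(x,\al_+)=(x,\al_-)$.

Let $\Omega_\pm$ be the pull-backs of $\Omega$ by $x\mapsto(x,\al_\pm)$. They are
holomorphic on $D_\pm$, and they agree on $\Gamma$ because $\hat g$ preserves
$\Omega$. At infinity $\al_-=O(\la^{-1})$, so $P_\la\al_-$ and the path
$x(\tau)$ are holomorphic there. Formula \eqref{eq:omega} then gives
$\Omega_-=O(\la^{-1})$. By the theorems of Morera and Liouville,
$\Omega_\pm=0$. According to b), the maps $g_\pm(x)=\pi_1(x,\al_\pm(x))$ are
Poisson. They are of the form $x+O(|x|^2)$, uniformly in $\la$, and the relation
$\pi_1\circ\hat g=g\circ\pi_1$ yields $g\circ g_+=g_-$.
\end{pf}

\section{One eigenvalue at a time}\label{sec:4}
We now give a meaning to the partial solutions of Section~\ref{sec:1}. First we
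weld them under the assumption that they agree to first order at $p$. Then we
show that this agreement can always be arranged.

A {\em family} near $\nu\in\CC$ is a set $y$ of $2n$ functions $y_i(\la,x)$,
holomorphic near $(\nu,p)$ and with independent differentials in $x$, such that
for each $\la$ the brackets $\{y_i,y_j\}_\la$ are functions of $y$. Its {\em
conormal space} $E(\la)\subset T^*_pM$ is the span of these differentials at
$p$. A family thus gives a foliation for each single bracket of the pencil, and
this foliation may move with $\la$.

\subsection{Welding the families}
Let $E\subset T^*_pM$ be a subspace of dimension $2n$ on which $P_0$ is
non-degenerate. We call it {\em diagonal} if
\begin{equation}\label{eq:E}
E=\bigoplus_{\nu\in\Sigma}E_\nu\ ,
\end{equation}
where $E_\nu\ne0$ is the kernel of the restriction of $P_\nu$ to $E$. The
summands are then orthogonal for both forms, and $P_\la=(\nu-\la)P_0$ on
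$E_\nu$.

\begin{prop}\label{prop:glue}
Let $E$ be diagonal. Suppose that near each $\nu\in\Sigma$ there is a family $y$
whose conormal space is $E$ for all $\la$. Then there is an admissible foliation
$\CZ$ with conormal space $E$ at $p$. Moreover, the functions $y\circ g_+(\la)$
are constant along $\CZ$, for suitable automorphisms $g_+(\la)$ of $P_\la$ which
are holomorphic in $\la$, fix $p$, and are tangent to the identity there.
\end{prop}
\begin{pf}
Let $D_+$ consist of small discs around the points of $\Sigma$.

\step{Step 1: The exterior family.}
For $\la\in\PP\setminus\Sigma$ the form $P_\la$ is non-degenerate on $E$, and
$T_p^*M=E\oplus K_\la$. We take a Darboux basis of $P_0$ in each $E_\nu$, and
rescale half of its vectors to get a Darboux basis of $P_\la$. We complete it by
lifting to $K_\la$ a fixed basis of $T^*_pM/E$. Lemma~\ref{lem:darboux} gives
Darboux coordinates $(y',c)$ for all $\la\in\PP\setminus\Sigma$, where the $c_s$
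are Casimirs and the differentials of the $y'_i$ at $p$ span $E$.

\step{Step 2: The transition map.}
Let $\la$ be near $\Gamma$. Both $y$ and $y'$ restrict to coordinates on the
leaf $c=0$. For the purposes of this step we replace $y$ by functions of $y$ and
$\la$, so that $y=y'$ on this leaf; the foliation is unchanged. The brackets of
the $y_i$ are functions of $y$ and can be computed on the leaf. Hence they are
the same constants as the brackets of the $y_i'$. Also $dy=dy'$ at $p$, since
the differences lie in $E\cap K_\la=0$.

In the coordinates $(y',c)$ we consider the isotopy
\[
g_\tau(y',c)=\big(y(y',\tau c),c\big)\ ,\qquad 0\le\tau\le1\ .
\]
It starts from the identity, is symplectic on each leaf, and is tangent to the
identity at $p$. Its generator is therefore symplectic along the leaves and is
$O(|x|^2)$. Radial integration in $y'$ gives it a Hamiltonian which is
$O(|x|^3)$ and holomorphic in $\la$. The end point $g$ of the isotopy satisfies
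$y'\circ g=y$. By Proposition~\ref{prop:RH} we obtain
\begin{equation}\label{eq:match}
y\circ g_+=y'\circ g_-\qquad\mbox{on }\Gamma\ .
\end{equation}

\step{Step 3: The parameter disappears.}
Let $\CZ(\la)$ be the foliation defined by $y\circ g_+$ on $D_+$ and by
$y'\circ g_-$ on $D_-$. By \eqref{eq:match}, its conormal space at a point $x$
is a continuous function of $\la\in\PP$, holomorphic off $\Gamma$ and hence
everywhere. For $x=p$ it is constantly equal to $E$. For $x$ near $p$ it
therefore stays in one affine chart of the Grassmannian, and it is constant by
Liouville's theorem. So $\CZ(\la)=\CZ$ does not depend on $\la$. Its invariant
functions are closed under every bracket of the pencil. It is transversal to the
leaves of $P_0$ because $P_0$ is non-degenerate on $E$.
\end{pf}

\subsection{The localization theorem}
Two functions $a(\la,x)$ and $b(\la,x)$ form an {\em elementary pair centred at}
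$\nu$ if
\begin{equation}\label{eq:elem}
\{a,b\}_\la=b\ ,\qquad b(\la,p)=\la-\nu\ .
\end{equation}

\begin{theorem}\label{thm:loc}
Let $p$ be diagonalizable. There is an admissible foliation whose conormal space
at $p$ meets every $\fh_\nu$ trivially if and only if near every point $\nu$ of
the spectrum there is a family $y$ with $E(\nu)\cap\fh_\nu=0$.

The foliation can be chosen so that near each root $\nu$ of $\Delta(\cdot,p)$
the following family is constant along it:
\begin{description}
\item[i)] if $\nu$ is in the spectrum, the family $y\circ\gamma(\la)$, where
$\gamma(\la)$ is an automorphism of $P_\la$ which is holomorphic in $\la$ and
fixes $p$, and $\gamma(\nu)^*$ is the identity on $\fg_\nu$;
\item[ii)] otherwise, a family of $n$ mutually commuting pairs, of which one is
elementary and centred at $\nu$, and the others are canonical.
\end{description}
\end{theorem}
\begin{pf}
The condition is necessary, because the invariants of the foliation are a family
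independent of $\la$. For the converse we construct the data of
Proposition~\ref{prop:glue}.

\step{Step 1: The space $E$.}
For $\nu$ in the spectrum we put $\fq_\nu=E(\nu)\cap\fg_\nu$. This is a
complement of $K_\nu$ in $\fg_\nu$, so it projects isomorphically onto $W_\nu$.
On the $s$-th Kronecker block we choose a linear form $\vartheta_s$ such that
the polynomial $\vartheta_s(\kappa_s(\la))$ has degree exactly $r_s$. We require
the $\rho=\sum r_s$ roots of these polynomials to be distinct and outside the
spectrum, and we call them {\em auxiliary values}. Let $R\subset U$ be the sum
of the kernels of the $\vartheta_s$, and let
\[
E=R\oplus\bigoplus_\nu\fq_\nu\ .
\]
Then $\dim E=2\rho+\sum\dim W_\nu=2n$ and $E\cap U=R$. Consequently
$E\cap K_\la\neq0$ exactly at the auxiliary values. In particular $P_0$ is
non-degenerate on $E$, and $E$ meets the $\fh_\nu$ trivially.

For $\nu$ in the spectrum, $E_\nu$ contains $\fq_\nu$. For an auxiliary value,
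$E_\nu$ is non-zero and of even dimension. The $E_\nu$ are eigenspaces of one
operator on $E$, and we have already accounted for $2n$ dimensions. Hence $E$ is
diagonal, with $E_\nu=\fq_\nu$ on the spectrum and $\dim E_\nu=2$ at the
auxiliary values.

\step{Step 2: Straightening the given families.}
Near a point $\nu$ of the spectrum, $E(\la)$ and $E$ are both complements of
$K_\la$. So $E(\la)$ consists of the covectors
$\xi+\sum_s f_s(\la,\xi)\kappa_s(\la)$ with $\xi\in E$, and the linear forms
$f_s(\nu,\cdot)$ vanish on $\fq_\nu=E_\nu$. By \eqref{eq:E} there are
holomorphic $\ell_s(\la)\in E$ such that
$f_s(\la,\xi)=-P_\la(\xi,\ell_s(\la))$ for $\xi\in E$.

Consider the time-one map, for $P_\la$, of the quadratic Hamiltonian
$\sum_s\kappa_s\ell_s$. It fixes $p$, and its pull-back acts on $T_p^*M$ by
\[
\xi\mapsto\xi+\sum_sP_\la(\xi,\ell_s)\,\kappa_s\ .
\]
This sends $E(\la)$ to $E$, and for $\la=\nu$ it is the identity on $\fg_\nu$.
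Composing $y$ with this map we get a family with conormal space $E$.

\step{Step 3: The auxiliary values.}
Let $\nu$ be an auxiliary value, and $t=\nu-\la$. We choose a basis $(\al,\be)$
of $E_\nu$ with $\al\in K_\nu$ and $P_\la(\al,\be)=t$. Then $\be\notin K_\nu$,
since $K_\nu$ is isotropic for $P_0$. Let $E'$ be the sum of the other summands
in \eqref{eq:E}. For small $t$ the form $P_\la$ has rank two on the
$P_\la$-orthogonal of $E'$. In this orthogonal we choose $\xi(\la)$ with
$P_\la(\xi,\be)=1$, and we decompose
\[
\al=\kappa(\la)+t\,\xi(\la)+e(\la)\be\ ,\qquad \kappa(\la)\in K_\la\ ,\quad
\kappa(\nu)=\al\ .
\]
Lemma~\ref{lem:darboux} gives Darboux coordinates containing $n-1$ pairs whose
differentials span $E'$, a pair $(u,v)$ with differentials $(\xi,\be)$, and a
Casimir $c$ with differential $\kappa$. The functions
\begin{equation}\label{eq:aux}
a=-v\ ,\qquad b=-(c+v+t)\exp u
\end{equation}
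satisfy \eqref{eq:elem}. Their differentials at $p$ are $-\be$ and
$-\al-(1-e)\be$, which span $E_\nu$. Together with the other $n-1$ pairs they
form a family with conormal space $E$.

Proposition~\ref{prop:glue} now applies. Composition with $g_+$ alters neither
the bracket relations of a family, nor its values and differentials at $p$. This
proves i) and ii).
\end{pf}

The families of this theorem are coordinates on $M/\CZ$. Hence, near $(\nu,p)$,
\begin{equation}\label{eq:pf}
\Delta(\la,x)=\mbox{unit}\cdot\mathrm{Pf}\big(\{y_i,y_j\}_\la\big)\ ,
\end{equation}
where $y$ now denotes the family constant along $\CZ$, and a unit is a nowhere
vanishing holomorphic function. This formula will give us control of the
eigenvalues of $N$.

\section{Non-degenerate points}\label{sec:5}
Here we prove part i) of Theorem~\ref{thm:main}. We start from the normal form
of the integrals with respect to $P_0$, and we extract from it a family made of
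elementary and canonical pairs. Afterwards we read off the separation
coordinates.

\subsection{The pencil in Vey coordinates}
Let $p$ be non-degenerate. We use the theorem of Vey \cite{Ve}, extended by Ito
\cite{Ito} to singular points of any rank\footnote{The Casimirs of $P_0$ are
treated as additional momenta. The normalization of $w_{m+1},\dots,w_n$ is
reached by changing these momenta and lifting the change to a canonical
transformation.}. It provides coordinates $(z_i,w_i,c_s)$, centred at $p$ and
Darboux for $P_0$, in which every GZ integral is a function of the Casimirs
$c_s$ and of
\[
I_i=z_iw_i\quad(i\le m)\ ,\qquad I_i=w_i\quad(i>m)\ .
\]
The $w_i$ with $i>m$ can be taken to be GZ integrals themselves. Functions of
$(I,c)$ will be called {\em basic}.

Among the GZ integrals there are $n+k$ which are coordinates on the space of
$(I,c)$. Indeed, by non-degeneracy their differentials at the origin of this
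space span the $dI_i$ modulo the $dc_s$. The $dc_s$ are in the span too, since
the Casimirs of $P_\sigma$ can be chosen holomorphic at $\sigma=\infty$.

Where $z_1\cdots z_m\ne0$ we put $\theta_i=\log z_i$ for $i\le m$, and
$\theta_i=z_i$ for $i>m$. Then $Y_i=P_0\,dI_i=\del/\del\theta_i$. If $F$ is a
Casimir of $P_\sigma$, we have
\begin{equation}\label{eq:lenard}
P_\la\,dF=(\sigma-\la)P_0\,dF=(\sigma-\la)\sum_i\frac{\del F}{\del I_i}\,Y_i\ .
\end{equation}
It follows that basic functions commute for $P_\la$, and that
\[
\{\theta_i,f\}_\la=V_if\qquad\mbox{for basic }f\ ,
\]
where the $V_i$ are holomorphic vector fields on the space of $(I,c)$, with
$\del V_i/\del\la=-\del/\del I_i$. By \eqref{eq:lenard} they are independent at
the origin when $\la$ is near the spectrum, because the values $\sigma$ involved
lie outside it.

\begin{lemma}\label{lem:basic}
The brackets $\omega_{ij}=\{\theta_i,\theta_j\}_\la$ are holomorphic basic
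functions. For $l\le m$ and $i\neq l$, the function $V_iI_l$ is divisible by
$I_l$. The point $p$ is diagonalizable.
\end{lemma}
\begin{pf}
By \eqref{eq:lenard} the field $P_0\,dF$ preserves $P_\la$. Applied to
$\omega_{ij}$ it therefore gives the basic function
$V_i(\del F/\del I_j)-V_j(\del F/\del I_i)$. Each $Y_l$ is a combination of such
fields with basic coefficients, so $Y_l\omega_{ij}$ is basic. It vanishes for
$l\le m$, since the flow of $Y_l$ is periodic in imaginary time and
$\omega_{ij}$ is single-valued. It vanishes for $l>m$, since we can take
$F=I_l$. Thus $\omega_{ij}$ is invariant under all the $Y_l$. For distinct
$i,j\le m$ the holomorphic function $\{z_i,z_j\}_\la=z_iz_j\omega_{ij}$ has then
the same weights as $z_iz_j$, and its Taylor series is $z_iz_j$ times a series
in $(I,c)$. If an index exceeds $m$, the corresponding factor is omitted. This
proves the first claim.

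The second follows from $V_iI_l=I_l\omega_{il}+z_l\{\theta_i,w_l\}_\la$, which
vanishes at the generic points of $z_l=0$.

Finally, the pencil is invariant under the torus generated by $Y_1,\dots,Y_m$.
So $T_p^*M$ is the orthogonal sum of the planes $\langle dz_i,dw_i\rangle$,
$i\le m$, and of the span $U'$ of the other differentials. On the $i$-th plane
\begin{equation}\label{eq:nu}
\{z_i,w_i\}_\la(p)=(V_iI_i)(0)=\nu_i-\la
\end{equation}
for a constant $\nu_i$. The maximal rank on $U'$ is thus $2(n-m)$. It is
attained at every point of the spectrum, as one sees by taking
$F=w_{m+1},\dots,w_n$ in \eqref{eq:lenard}. Hence $U'$ contains no Jordan block.
\end{pf}

\subsection{The elementary pairs}
Let $\la$ vary near a point $\nu$ of the spectrum. By Lemma~\ref{lem:basic} and
the Jacobi identity, the $V_i$ commute and the cyclic sums of $V_i\omega_{jl}$
vanish. So there are basic coordinates $(t_i,C_s)$, centred at the origin and
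holomorphic in $\la$, with $V_i=\del/\del t_i$. The $C_s$ are Casimirs of
$P_\la$. By the Poincar\'e lemma there are basic functions $\be_i$, vanishing at
the origin, with $\omega_{ij}+V_i\be_j-V_j\be_i=0$. We put
$\zeta_i=z_i\exp\be_i$ for $i\le m$, and $\zeta_i=z_i+\be_i$ for $i>m$. Among
the functions $\zeta_i$ and $t_i$ the only non-zero brackets are
\[
\{\zeta_i,t_i\}_\la=\zeta_i\quad(i\le m)\ ,\qquad
\{\zeta_i,t_i\}_\la=1\quad(i>m)\ .
\]

For $i\le m$, let $\varphi_i(\la,t_i,C)$ be obtained from $I_i$ by setting
$t_j=0$ for all $j\ne i$. Integrating the divisibility relations of
Lemma~\ref{lem:basic}, we see that $\varphi_i$ is $I_i$ times a unit. Hence
$\varphi_i=\zeta_i\eta_i$, where $\eta_i$ is $w_i$ times a unit. We define
\begin{equation}\label{eq:ab}
a_i=t_i-\zeta_i\ ,\qquad b_i=\frac{\varphi_i(\la,a_i,C)}{\zeta_i}\ .
\end{equation}
The pole is only apparent, for Taylor's formula gives
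\[
b_i=\eta_i-\frac{\del\varphi_i}{\del t_i}(\la,t_i,C)+O(\zeta_i)\ .
\]
From \eqref{eq:nu} we get $b_i(\la,p)=\la-\nu_i$. Moreover,
\[
\{a_i,b_i\}_\la=\varphi_i(\la,a_i,C)\,\{t_i,\zeta_i^{-1}\}_\la=b_i\ .
\]
So $(a_i,b_i)$ is an elementary pair centred at $\nu_i$. These $m$ pairs and the
canonical pairs $(\zeta_l,t_l)$, $l>m$, commute with one another.

It remains to check that their differentials at $(\nu,p)$ are independent modulo
$K_\nu$. Let $\CK$ be the space of the differentials at $p$ of the basic
functions. It contains $K_\sigma$ for $\sigma$ outside the spectrum, and hence
$K_\nu$ by continuity. The covectors $da_i$, $db_i$, $d\zeta_l$ are independent
modulo $\CK$, being related to $dz_i$, $dw_i$, $dz_l$ by an invertible
triangular matrix. A combination lying in $K_\nu$ can therefore involve only the
$dt_l$ with $l>m$. Pairing it with the $d\zeta_l$ by means of $P_\nu$, we see
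that its coefficients vanish. We have obtained the family required by
Theorem~\ref{thm:loc}, and with it an admissible foliation $\CZ$.

\subsection{The separation coordinates}
We pass to the families constant along $\CZ$ given by that theorem, keeping the
same letters, and we work on $M/\CZ$. From the family near each root $\nu$ of
$\Delta(\cdot,p)$ we retain the elementary pairs centred at $\nu$. By
\eqref{eq:pf} their number is the multiplicity of $\nu$, so there are $n$ of
them in all. We define holomorphic functions near $p$ by\footnote{Taking the
zeros of one function of the spectral parameter, and the values there of a
second one, is Sklyanin's recipe \cite{Sk}.}
\[
b_i(\la_i(x),x)=0\ ,\qquad \mu_i(x)=a_i(\la_i(x),x)\ .
\]
The $\la_i$ are the roots of $\Delta$. Those with the same value at $p$ have
independent differentials $-db_i$ there. Hence the $\la_i$ are distinct on a
dense open set, and it suffices to prove \eqref{eq:DN} on this set.

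For $\la=\la_i$, the covectors $da_i$ and $db_i$ (taken at fixed $\la$) have
zero bracket with all the members of the family. They lie in the kernel of the
projection of $P_{\la_i}$, and so do
\[
d\la_i=-\frac{db_i}{\del_\la b_i}\ ,\qquad d\mu_i=da_i+\del_\la a_i\,d\la_i\ .
\]
The kernels belonging to different eigenvalues are orthogonal for both brackets.
Thus $(\la_i,\mu_i)$ commutes with $(\la_j,\mu_j)$ for $i\neq j$, and
$\{\mu_i,\la_i\}_1=\la_i\{\mu_i,\la_i\}_0$. Differentiating
$P_\la(da_i,db_i)=b_i$ with respect to $\la$ at $\la_i$, we get
$-P_0(da_i,db_i)=\del_\la b_i$. This means $\{\mu_i,\la_i\}_0=1$, and
\eqref{eq:DN} is proved. In particular the $(\la_i,\mu_i)$ are coordinates on
$M/\CZ$.

Where $z_1\cdots z_m\neq0$ the GZ integrals have $n+k$ independent
differentials, so the spectrum is empty. Hence $\CZ$ is separating, which
completes the proof of part i).

The construction also displays the separation relations. By \eqref{eq:ab} they
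are
\[
\varphi_i\big(\la_i,\mu_i,C(\la_i)\big)=0\qquad(i\le m)\ ,
\]
and by \eqref{eq:aux} they are $\mu_i=c(\la_i)+\nu-\la_i$ at the auxiliary
values. As in the KdV example of \cite{MFP}, the integrals enter only through
Casimirs of the pencil evaluated at $\la=\la_i$.

\section{Reductive points and the role of type $A$}\label{sec:6}
This section proves parts ii) and iii) of Theorem~\ref{thm:main}. Both depend on
one fact about Lie algebras, with which we begin.

\subsection{Complements of a Cartan subalgebra}
\begin{lemma}\label{lem:A}
A Cartan subalgebra $\fh$ of a complex reductive Lie algebra $\fg$ has a
complementary subalgebra $\fq$ if and only if all the simple factors of $\fg$
are of type $A$. In this case $\fq$ can be chosen in
$[\fg,\fg]$.\footnote{This is an algebraic form of a known result: a semisimple
algebra of rank $r$ of vector fields on $\CC^r$ has only factors of type $A$
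\cite{ABM}. We include a proof, which also takes care of the centre.}
\end{lemma}
\begin{pf}
For the ``if'' part we take in each factor $\fsl(r)$, with $\fh$ diagonal, the
stabilizer of the line through $(1,\dots,1)$.

Conversely, let $\pi$ be the projection on $\fh$ along $\fq$. We choose root
vectors with $[e_\al,e_{-\al}]=\al^\vee$, and put $v_\al=\pi(e_\al)$. Since
$[e_\al-v_\al,e_\be-v_\be]\in\fq$, we have
\begin{equation}\label{eq:roots}
\pi[e_\al,e_\be]=\be(v_\al)\,v_\be-\al(v_\be)\,v_\al\ .
\end{equation}
For a simple root $\al_i$ we set $u_i^\pm=-\al_i(v_{\mp\al_i})\,v_{\pm\al_i}$.
The case $\al=-\be=\al_i$ of \eqref{eq:roots} reads $\al_i^\vee=u_i^++u_i^-$.
As $\al_i$ takes the same value on the two terms, $\al_i(u_i^\pm)=1$. For
$i\neq j$, the case $\al=\al_i$, $\be=-\al_j$ gives
\[
\al_j(u_i^+)\,u_j^-+\al_i(u_j^-)\,u_i^+=0\ .
\]
Applying $\al_i$ and $\al_j$, we find that the two coefficients are both $0$ or
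both $-1$. In the second case $u_j^-=-u_i^+$, and we draw an arrow from $i$ to
$j$.

The Cartan integer $\al_j(\al_i^\vee)$ is minus the number of arrows between $i$
and $j$. So the Cartan matrix is symmetric. Arrows from $i$ to two different
nodes $j$ and $l$ would give $u_j^-=u_l^-$, and hence $\al_l(u_j^-)=1$, which we
have excluded. For the same reason two arrows cannot end at one node. The Dynkin
diagram is thus simply laced and has no branch point.
\end{pf}

\subsection{The obstruction}
Let $p$ be reductive, and let $E$ be the conormal space at $p$ of an admissible
foliation. If $f$ and $g$ are constant along the foliation, so is $\{f,g\}_\nu$.
Therefore $E\cap\fg_\nu$ is a subalgebra of $\fg_\nu$, of codimension at most
$k$. If $E\cap\fh_\nu=0$, it is complementary to $\fh_\nu$, and
Lemma~\ref{lem:A} forces the simple factors to be of type $A$.

At an equilibrium this last condition is automatic. The kernel of $P_0(p)$ is
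contained in $\fh_\nu$, and both have dimension $k$. So they coincide, and
$E\cap\fh_\nu=0$ is just the transversality to the leaves of $P_0$. This proves
part iii).

\subsection{The construction}
Suppose now that $p$ is reductive, with factors of type $A$. We fix $\nu$ in the
spectrum, we put $\fs=[\fg_\nu,\fg_\nu]$, and we take $\fq\subset\fs$ as in
Lemma~\ref{lem:A}. We shall use Zung's Levi decomposition theorem
\cite[Theorem~1.1]{Zu} in the following form: if a holomorphic Poisson tensor
vanishes at a point, the linear functions in a Levi factor of its linear part
can be corrected by terms of higher order, so as to satisfy exactly the
commutation relations of that factor.

\step{Step 1: The family.}
We regard the pencil as one Poisson structure on $\CC\times M$, with $\la$ as a
Casimir. At $(\nu,p)$ Weinstein's splitting theorem \cite{We} gives canonical
pairs $(u_i,v_i)$ and a transverse Poisson structure. The linear part of the
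latter is a central extension of $\fg_\nu$ by $d\la$, and its Levi factor
projects isomorphically on $\fs$. By Zung's theorem there are functions
$L_\xi(\la,x)$, linear in $\xi\in\fs$ and commuting with the $(u_i,v_i)$, such
that
\begin{equation}\label{eq:L}
\{L_\xi,L_\eta\}_\la=L_{[\xi,\eta]}\ ,\qquad L_\xi(\nu,p)=0\ ,\qquad
d_xL_\xi(\nu,p)=\xi\ .
\end{equation}
The $(u_i,v_i)$ and the $L_\xi$, for $\xi$ in a basis of $\fq$, form a family.
The differentials of the $(u_i,v_i)$ at $(\nu,p)$ span a complement of
$\fg_\nu$, so $E(\nu)\cap\fh_\nu=\fq\cap\fh_\nu=0$. Theorem~\ref{thm:loc} gives
an admissible foliation. We compose all these functions with $\gamma(\la)$,
which leaves \eqref{eq:L} unchanged.

\step{Step 2: The eigenvalues of $N$.}
We view $L$ as a map with values in $\fs^*$. Its expansion at $(\nu,p)$ is
\[
L(\la,x)=(\la-\nu)A+x|_{\fs}+\mbox{terms of order at least two}\ ,
\]
where $x\in T_pM$ is regarded as a linear form on $T_p^*M$. Differentiating
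\eqref{eq:L} in $\la$, we get $A([\xi,\eta])=-P_0(\xi,\eta)$. Since the kernel
of $P_0$ on $\fg_\nu$ is exactly $\fh_\nu$, the form $A$ vanishes on the root
spaces, and $A(\al^\vee)\ne0$ for every root $\al$.

For $\Lambda\in\fs^*$, let $B(\Lambda)$ be the Pfaffian of
$\Lambda([\cdot,\cdot])$ on $\fq$. It is homogeneous of degree $r$, the number
of positive roots, and by \eqref{eq:pf} we have $\Delta=\mbox{unit}\cdot B(L)$.
If $\Lambda$ vanishes on the root spaces, the form $\Lambda([\cdot,\cdot])$
descends to $\fs/(\fs\cap\fh_\nu)\simeq\fq$. In a basis of root vectors we then
read
\[
B(\Lambda)=B_0\prod_{\al>0}\Lambda(\al^\vee)
\]
with a constant $B_0\neq0$. In particular $B(A)\ne0$, so $\nu$ is a root of
$\Delta(\cdot,p)$ of multiplicity $r$.

The positive coroots are pairwise non-proportional. We can therefore choose
$x_0\in T_pM$, vanishing on the root spaces, for which the ratios
$x_0(\al^\vee)/A(\al^\vee)$ are distinct and non-zero. As $\varepsilon\to0$,
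\[
\varepsilon^{-r}B\big(L(\nu+\varepsilon\tau,\varepsilon x_0)\big)
\longrightarrow B_0\prod_{\al>0}\big(\tau A(\al^\vee)+x_0(\al^\vee)\big)
\]
locally uniformly in $\tau$. By Hurwitz's theorem, for small $\varepsilon\ne0$
the $r$ roots of $\Delta(\cdot,\varepsilon x_0)$ close to $\nu$ are distinct and
different from $\nu$. So the discriminant of this group of roots is not
identically zero, and neither is $\Delta(\nu,\cdot)$. Near an auxiliary value
there is a single root, with non-zero differential.

Hence the $n$ roots are distinct on a dense open set. If one of them had a
constant value $\nu'$ on an open set, $\Delta(\nu',\cdot)$ would vanish
identically and $\nu'$ would be a root at $p$, which we have just excluded. So
the $d\la_i$ are non-zero on a dense open set. They are independent there,
because $N^*d\la_i=\la_i\,d\la_i$ (see \cite[Section~2.1]{FP}).

\step{Step 3: The spectrum of nearby points.}
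Suppose that $P_\la(x)$ has rank less than $2n$, with $x$ near $p$. By the
compactness of $\PP$, the value $\la$ is near a point $\nu$ of the spectrum of
$p$. If $L(\la,x)$ were regular in $\fs^*$, the brackets of the $(u_i,v_i)$ and
the $L_\xi$ would already have rank $2n$. So $L(\la,x)$ is singular. The
singular elements have codimension three and $L$ is a submersion. Hence these
pairs $(\la,x)$ lie in an analytic set of dimension $d-2$, whose projection to
$M$ has measure zero. The open set of the points with empty spectrum is thus
dense. The foliation is separating, and the proof of Theorem~\ref{thm:main} is
complete.

\section{The Lie--Poisson pairs revisited}\label{sec:7}
We can now finish the experiment of Section~\ref{sec:1}. We do so for Lax
matrices of any degree and for any simple Lie algebra.

\subsection{Polynomial Lax matrices}
Let $\fg$ be a complex simple Lie algebra of rank $\ell$, and let $A$ be regular
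in a Cartan subalgebra $\ft$. Let $M=\fg^r$ be the space of the polynomials
\[
L(z)=z^rA+z^{r-1}S_{r-1}+\dots+S_0\ .
\]
Writing $L_\xi(z)=\langle L(z),\xi\rangle$, we consider the pencil
\begin{equation}\label{eq:poly}
\{L_\xi(z),L_\eta(w)\}_\la=
\Big\langle\frac{(w-\la)L(z)-(z-\la)L(w)}{z-w}\,,[\xi,\eta]\Big\rangle\ .
\end{equation}
These are the Lie--Poisson pairs of \cite[Section~3]{MFP}, with the opposite
overall sign when $r=1$; see also \cite{RS}.

The kernel of $P_0$ is the centralizer of
$A+\epsilon S_{r-1}+\dots+\epsilon^{r-1}S_1$ in $\fg[\epsilon]/(\epsilon^r)$.
Since $A$ is regular semisimple, this centralizer is conjugate to
$\ft[\epsilon]/(\epsilon^r)$. So $P_0$ has constant corank $r\ell$. Next we
write $L(z)=L(\la)+(z-\la)\tilde L(z)$. By \eqref{eq:poly}, $P_\la$ is the
product of minus the Lie--Poisson structure in $L(\la)$ and of the structure
$P_0$ of degree $r-1$ in $\tilde L$. Therefore $k=r\ell$, and $\fg_\la$ is the
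direct sum of the centralizer of $L(\la)$ and of an abelian algebra of dimension
$(r-1)\ell$.

\begin{cor}
Let $L$ have its coefficients in $\ft$, and suppose that for every root $\al$
the polynomial $\al(L(z))$ has simple zeros. There is an admissible foliation
near $L$ if and only if, for every $\nu\in\CC$, all the components of the root
system $\{\al:\al(L(\nu))=0\}$ are of type $A$. In this case there is a
separating one.
\end{cor}
\begin{pf}
The differentials of the $L_\xi(z)$ with $\xi\in\ft$ span a space $\fh$ of
dimension $k$, on which every $P_\la$ vanishes. So $L$ is an equilibrium. The
algebra $\fg_\nu$ is reductive, with Cartan subalgebra $\fh$ and root vectors
$dL_{e_\al}(\nu)$, where $\al(L(\nu))=0$. On these vectors $P_0$ is the form
$\langle L'(\nu),[\cdot,\cdot]\rangle$, which is non-degenerate because the
zeros are simple. Hence $\fh_\nu=\fh$, the point is reductive, and
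Theorem~\ref{thm:main} applies.
\end{pf}

For a generic $L$ with coefficients in $\ft$, each of these root systems is
empty or of type $A_1$. Near such a point the GZ system is thus separable in
Darboux--Nijenhuis coordinates for every simple Lie algebra, the exceptional
ones included. At the other extreme, take $L(z)=\chi(z)A$, with $\chi$ monic and
with simple zeros. The whole root system of $\fg$ then appears. Unless $\fg$ is
of type $A$, the pair \eqref{eq:poly} has therefore no holomorphic admissible
foliation on the whole of $M$. A globally defined transversal, like the one used
in \cite{MFP}, cannot be found for these algebras.

\subsection{What is left}
Our results are local and holomorphic. The separation coordinates come from an
implicit function theorem, and we claim neither that they are algebraic nor that
they are unique. For a real analytic pair they may be complex; this cannot
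always be avoided, since $\mathfrak{so}(3)$ has no real subalgebra of dimension
two. At the diagonalizable points outside our two classes,
Theorem~\ref{thm:loc} reduces the construction to that of one family for each
eigenvalue, but we have not determined when these families exist. Points with
larger Jordan blocks have not been treated.

\end{document}
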